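\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\fstar}{f^\star}
\newcommand{\SmL}{\mathcal S_{\mu,L}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\gr}{^{\rm gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bf On the Failure of Gradient Restart from Almost Every Initial Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
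\maketitle

\begin{abstract}
Bao, Chen, Li, and Sun recently showed that gradient restart need not occur from a specially chosen initial point, and asked whether it is nevertheless effective from almost every initial point.
We answer their discrete and continuous questions negatively: on a suitable objective, gradient restart \emph{fails} from almost every initial point.
This holds in every dimension $n\ge2$ and for every condition number $L/\mu>16$.
For Nesterov's method with any step size $s\le1/L$, we show that the worst-case linear factor of the objective gap under gradient restart is exactly $1-s\mu$, and that one objective attains it from almost every initial point.
Gradient restart therefore has worst-case complexity of order at least $L/\mu$, not $\sqrt{L/\mu}$.
For the ordinary differential equation model, we construct an objective on which, from almost every initial point, the gap is not $O(t^{-p})$ for any $p>3$.
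These objectives are $C^\infty$ away from the minimizer.
In both settings we also give $C^\infty$ objectives with the same failure on an open set.
Conversely, the restarted flow converges linearly from every initial point if the Hessian at the minimizer exists and has simple eigenvalues.
\end{abstract}

{\small
\noindent{\bf Keywords.} Nesterov's accelerated gradient method, gradient restarting, generic initialization, worst-case rate, counterexample

\smallskip
\noindent{\bf MSC Classification.} 90C25, 65K05, 90C60, 34D05}

\section{Introduction}

We consider the minimization of a function $f$ in the class $\SmL(\R^n)$ of $\mu$-strongly convex functions on $\R^n$ with $L$-Lipschitz gradient, where $0<\mu<L$.
The minimizer is denoted by $x^\star$ and the minimum by $\fstar$.
Given $x_0=y_0$ and $s\in(0,1/L]$, Nesterov's accelerated gradient method (NAG)~\cite{nesterov1983} is
\begin{equation}\label{eq:nag}
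x_{k+1}=y_k-s\nabla f(y_k),\qquad
y_{k+1}=x_{k+1}+\beta_{k+1}(x_{k+1}-x_k),\qquad \beta_{k+1}:=\frac{k}{k+3}.
\end{equation}
The gradient restart rule of O'Donoghue and Cand\`es~\cite{odonoghue2015}, in the form studied in~\cite{bao-linear,bao-non}, monitors
\[
D_k:=\ip{\nabla f(y_k)}{x_{k+1}-x_k}.
\]
When $D_k>0$, it discards $x_{k+1}$ and starts~\eqref{eq:nag} afresh from $x_k$.
We call the run between two restarts an \emph{epoch}, and write $x_0\gr,x_1\gr,\dots$ for the accepted iterates, numbered consecutively.
Discarded steps are not counted, which only favors the restarted method.

The continuous-time model of~\eqref{eq:nag}, due to Su, Boyd, and Cand\`es~\cite{su2016}, is the NAG-ODE
\begin{equation}\label{eq:ode}
\ddot X+\frac3t\dot X+\nabla f(X)=0,\qquad X(0)=x_0,\qquad \dot X(0)=0.
\end{equation}
Here an epoch ends at the first $t>0$ at which
\[
G(t):=\ip{\nabla f(X(t))}{\dot X(t)}
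\]
vanishes; the velocity and the local time are then reset to zero.
Concatenating the epochs gives the restarted trajectory $X\gr$, which stays at $x^\star$ if it ever gets there.

Bao, Chen, Li, and Sun~\cite{bao-non} constructed, for each of~\eqref{eq:nag} and~\eqref{eq:ode}, one planar objective and one initial point from which no restart occurs.
Their continuous example has gap asymptotic to $1/(\pi t^3)$, which settled a problem from~\cite{su2016}.
Both examples rely on an exactly circular spiral, and hence on an exact choice of the initial point.
Accordingly, \cite[Section~5.2]{bao-non} asks the following two questions for a fixed $f\in\SmL(\R^n)$.
\begin{quote}\bf
Q1: Apart from finite termination, does gradient restart improve the linear rate of NAG for almost every initial point?

\smallskip
Q2: Does the gradient-restarted NAG-ODE converge linearly, globally or locally, for almost every initial point?
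\end{quote}

\subsection*{Main results}

A bad set of positive measure would already answer these questions negatively.
We show that the bad set can have full measure.

\begin{theorem}\label{thm:discrete}
Let $n\ge2$, $L>16\mu$, and $0<s\le1/L$.
\begin{enumerate}
\item[(i)] There is $f\in\SmL(\R^n)\cap C^\infty(\R^n\setminus\{x^\star\})$ such that
\[
\limsup_{k\to\infty}\bigl(f(x_k\gr)-\fstar\bigr)^{1/k}=1-s\mu
\qquad\text{for Lebesgue-almost every }x_0\in\R^n.
\]
\item[(ii)] There are $f\in\SmL(\R^n)\cap C^\infty(\R^n)$, a constant $C>0$, and an open half-space of initial points from which exactly one restart occurs and
\[
f(x_k\gr)-\fstar\sim Ck^{-3}(1-s\mu)^k\qquad\text{as }k\to\infty.
\]
\item[(iii)] These rates are the worst possible. For every $f\in\SmL(\R^n)$ and every $x_0$, the gap at the $k$th iterate of NAG, with or without restart, is at most $(1-s\mu)^k(f(x_0)-\fstar)$.
\end{enumerate}
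\end{theorem}

Parts (i) and (iii) answer \textbf{Q1}.
Gradient descent with the same step size has factor at most $(1-s\mu)^2$, so on the objective in (i) it beats the restarted method from almost every initial point.
By (ii), reaching accuracy $\varepsilon$ can take at least $(L/\mu-1-o(1))\log(1/\varepsilon)$ iterations as $\varepsilon\downarrow0$.
Thus gradient restart does not attain the accelerated complexity $O(\sqrt{L/\mu}\log(1/\varepsilon))$.

\begin{theorem}\label{thm:continuous}
Let $n\ge2$ and $L>16\mu$.
\begin{enumerate}
\item[(i)] There is $f\in\SmL(\R^n)\cap C^\infty(\R^n\setminus\{x^\star\})$ such that
\[
\limsup_{t\to\infty}\;t^3\log t\,\bigl(f(X\gr(t))-\fstar\bigr)=+\infty
\qquad\text{for Lebesgue-almost every }x_0\in\R^n.
\]
\item[(ii)] There are $f\in\SmL(\R^n)\cap C^\infty(\R^n)$, a constant $C>0$, and a nonempty open set of initial points from which exactly five restarts occur and $f(X\gr(t))-\fstar\sim Ct^{-3}$ as $t\to\infty$.
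\end{enumerate}
\end{theorem}

Part (i) answers both the global and the local form of \textbf{Q2}.
Part (ii) shows that assuming $f\in C^\infty$ does not rescue the global form.
The next theorem shows that the objective in (i) cannot be twice differentiable at $x^\star$, and that some lower bound on $L/\mu$ is needed.
We say that $X\gr$ converges linearly if $f(X\gr(t))-\fstar=O(\ee^{-ct})$ for some $c>0$.

\begin{theorem}\label{thm:positive}
There is an absolute constant $\kappa_1>1$ such that, for $f\in\SmL(\R^n)$, the trajectory $X\gr$ converges linearly
\begin{enumerate}
\item[(i)] for every $x_0$ near $x^\star$, if $\nabla f$ is differentiable at $x^\star$;
\item[(ii)] for every $x_0\in\R^n$, if in addition $\nabla^2f(x^\star)$ has simple eigenvalues;
\item[(iii)] for every $x_0\in\R^n$, with no additional smoothness, if $L<\kappa_1\mu$.
\end{enumerate}
\end{theorem}

\subsection*{Related work}

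The closest work is~\cite{bao-non}, and we take two ideas from it.
The first is to pair solutions of the first and second kind into a spiral along which the restart test never fires.
The second is to launch this spiral from rest by stiffening one coordinate outside a half-space.
The discrete example of~\cite{bao-non} has $s\mu=1/10$, so it does not determine how the complexity depends on $L/\mu$.
Lemmas~\ref{lem:dtrap} and~\ref{lem:ctrap} rebuild these examples by a shooting argument that works, with condition number $16$, for all $s\mu<1/16$ and for the flow.
Our main additions are mechanisms that send open sets of initial points exactly onto the spiral, and an argument that passes from there to full measure.

Linear convergence of unrestarted NAG under strong convexity is due to Li, Shi, and Yuan~\cite{li2024} and to Bao, Chen, Li, and Shen~\cite{bao-linear}.
The latter obtain the factor $1-(1-sL)s\mu/3$, and also prove linear convergence with gradient restart.
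Zhang and Yan~\cite{zhang2026} obtain every factor $1-\eta$ with $\eta<(1-sL)s\mu$, and with $\eta<1/(8L/\mu+2)$ when $s=1/L$.
Li and Wang~\cite{liwang2026} treat every constant momentum parameter in $[0,1)$.
Theorem~\ref{thm:discrete} identifies the exact factor for~\eqref{eq:nag}.
Its upper bound is a short consequence of the standard interpolation inequality~\cite{nesterov2004,taylor2017}.

Whether gradient restart achieves the optimal complexity is recorded as open by Burns and Liang~\cite{burns2026}.
Improvement guarantees are known in dimension one~\cite{moursi2023}, under bounded restart intervals, and for the flow on quadratics~\cite{bao-linear}.
Other rules do have general guarantees: see~\cite{su2016} for speed restart and~\cite{fercoq2019,roulet2020} for scheduled and adaptive restarts.
A non-acceleration theorem for the heavy-ball method, proved by means of cycles, is given in~\cite{goujaud2023}.

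\subsection*{Organization}

Section~\ref{sec:prelim} collects descent estimates, properties of the spirals, and the passage to full measure.
Section~\ref{sec:discrete} proves Theorem~\ref{thm:discrete}, and Section~\ref{sec:continuous} proves Theorems~\ref{thm:continuous} and~\ref{thm:positive}.
Section~\ref{sec:discussion} discusses the constructions and what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B(c,r)$ is the closed ball with center $c$ and radius $r$.
We call a function \emph{isotropic with curvature $\lambda$} on a set if it equals $\fstar+\lambda\norm{x-x^\star}^2/2$ there.

\subsection{Descent estimates}

\begin{lemma}\label{lem:lyap}
Let $f\in\SmL(\R^n)$, $0<s\le1/L$, and $a:=1-s\mu$.
Suppose that $x_{-1}=x_0$, $x_{k+1}=y_k-s\nabla f(y_k)$, and $\norm{y_k-x_k}\le\norm{x_k-x_{k-1}}$ for all $k\ge0$.
Then
\[
\mathcal E_k:=f(x_k)-\fstar+\frac a{2s}\norm{x_k-x_{k-1}}^2
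\qquad\text{satisfies}\qquad \mathcal E_{k+1}\le a\,\mathcal E_k .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $s(f-\fstar)$, assume that $s=1$, $\fstar=0$, and $f\in\mathcal S_{q,1}$ with $q=1-a$.
Put $d:=\nabla f(y_k)=y_k-x_{k+1}$ and $d^+:=\nabla f(x_{k+1})$.
The function $f-q\norm\cdot^2/2$ is convex with $a$-Lipschitz gradient, so by~\cite[Theorem~2.1.5]{nesterov2004},
\[
f(y_k)-f(x_{k+1})\ge\ip{d^+}{d}+\frac q2\norm d^2+\frac1{2a}\norm{ad-d^+}^2
=\frac12\norm d^2+\frac1{2a}\norm{d^+}^2 .
\]
Since $\norm{d^+}^2\ge2qf(x_{k+1})$, this gives $f(y_k)\ge\norm d^2/2+f(x_{k+1})/a$.
With $e:=y_k-x_k$, strong convexity yields
\[
f(x_k)\ge f(y_k)-\ip de+\frac q2\norm e^2
\ge\frac{f(x_{k+1})}a+\frac12\norm{e-d}^2-\frac a2\norm e^2 .
\]
It remains to note that $e-d=x_{k+1}-x_k$ and $\norm e\le\norm{x_k-x_{k-1}}$.
\end{proof}

The lemma applies to the accepted iterates of the restarted method, starting from any restart point $\hat x$.
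Hence the points at which the gradient is evaluated afterwards, including those of discarded steps, converge to $x^\star$ and lie in
\begin{equation}\label{eq:confine}
B\bigl(x^\star,C_0\norm{\hat x-x^\star}\bigr),\qquad C_0=C_0(\mu,L,s).
\end{equation}

For~\eqref{eq:ode}, we use from~\cite[Theorems~1 and~3, and the proof of the latter]{su2016} that the solution exists, is unique, and makes $t^2(f(X)-\fstar)+2\lVert X-x^\star+t\dot X/2\rVert^2$ nonincreasing.
In particular, $X(t)\to x^\star$ and $\dot X(t)\to0$.
The integral form
\begin{equation}\label{eq:integral}
\dot X(t)=-t^{-3}\int_0^t\tau^3\nabla f(X(\tau))\dd\tau
\end{equation}
and Gronwall's inequality give continuous dependence on $x_0$ and $\nabla f$ over bounded time intervals.
The following estimate is a variant of one used for speed restart in~\cite[Section~5]{su2016}.

\begin{lemma}\label{lem:epoch}
An epoch of the restarted flow that starts at a nonoptimal point lasts at least $L^{-1/2}$ and multiplies the gap by at most $1-\mu/(8L)$.
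Hence $X\gr$ is defined for all $t\ge0$ and converges to $x^\star$.
\end{lemma}

\begin{proof}
Let $d:=\nabla f(x_0)$, and let $M$ be the maximum of $\norm{\nabla f(X)}$ on $[0,L^{-1/2}]$.
On this interval, \eqref{eq:integral} gives $\norm{X(t)-x_0}\le Mt^2/8$ and so $\norm{\nabla f(X)-d}\le M/8$.
Thus $M\le8\norm d/7$ and $\norm{\nabla f(X)-d}\le\norm d/7$.
By~\eqref{eq:integral} again, $G(t)\le-t\norm d^2/8$.
The decrease of $f$ is therefore at least $\norm d^2/(16L)\ge\mu(f(x_0)-\fstar)/(8L)$.
\end{proof}

\subsection{Spiral solutions}

Up to normalization, the solutions below are the Ferrers and Bessel spirals of~\cite{bao-non}.
We write them as integrals of Euler and Hankel type (cf.~\cite[Chapter~VI]{watson1944}), which gives estimates uniform in the step size.
The proofs are in Appendix~\ref{app}.

For $q\in(0,1)$, put $a:=1-q$, $\theta:=\arcsin\sqrt q$, and $w:=\sqrt a\,\ee^{\ii\theta}$.
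Let $u_k(q)$ be the NAG iterates for $x\mapsto qx^2/2$ with $s=1$ and $u_0=1$; these are polynomials in $q$.
With the principal square root, define
\begin{equation}\label{eq:zk}
z_k:=w^k\int_0^1\tau^{k-1}\sqrt{(1-\tau)(1-\tau\ee^{2\ii\theta})}\dd\tau
\qquad\text{and}\qquad \eta_k:=\Re z_k\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:dspiral}
The sequence $\{z_k\}$ has the following properties.
\begin{enumerate}
\item[(i)] For $k\ge2$, $z_{k+1}=a(z_k+\beta_k(z_k-z_{k-1}))$. For $k\ge1$, $\Im z_k$ is a fixed positive multiple of $u_k(q)$.
\item[(ii)] For $k\ge1$, $\Im(z_{k+1}\bar z_k)>0$ and $\Re\bigl(\bar z_{k+1}(z_{k+1}-z_k)\bigr)<0$.
\item[(iii)] As $k\to\infty$, $z_k\sim Cw^kk^{-3/2}$ with $C\ne0$.
\item[(iv)] If $q<1/16$, there is $K\ge4$ such that $\eta_k>0$ and $u_k(q)>0$ for $1\le k\le K$, $\eta_k<\eta_K$ for $k>K$, and $u_k(16q)\le0$ for some $k\le K$.
\end{enumerate}
\end{lemma}

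By (ii), every real solution of the recurrence in (i) has the form $\Re(\alpha z_k)$.
By (iii), if it is nonzero, then it takes both signs infinitely often and $\limsup_k|\Re(\alpha z_k)|^{1/k}=\sqrt a$.

In continuous time, $u(t):=2J_1(t)/t$ solves~\eqref{eq:ode} for $x\mapsto x^2/2$ with $u(0)=1$, and $u'=-2J_2/t$.
The first positive zeros of $u$ and $u'$ are simple and equal $j_1=3.83\ldots$ and $j_2=5.13\ldots$, respectively~\cite{watson1944}.
Define
\[
z(t):=\ee^{\ii t}\int_0^\infty\ee^{-t\tau}\sqrt{\tau(\tau-2\ii)}\dd\tau
\qquad\text{and}\qquad\eta(t):=\Re z(t)\qquad(t>0).
\]

\begin{lemma}\label{lem:cspiral}
We have $z''+3z'/t+z=0$, $\Im z=\pi u/4$, $\Im(z'\bar z)>0$, and $\Re(z'\bar z)<0$.
As $t\to\infty$, $z(t)\sim C\ee^{\ii t}t^{-3/2}$ with $C\ne0$.
For $T:=6/5$, we have $\eta>0$ on $(0,T]$ and $\eta(t)<\eta(T)$ for $t>T$.
\end{lemma}

\subsection{Implants and the passage to full measure}

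Let $\cC$ be the set of $C^\infty$ functions whose Hessian eigenvalues all lie in some compact subinterval of $(\mu,L)$.
Let $\cA$ be the set of functions in $\cC$ that are isotropic near their minimizer.
The next lemma is the usual logarithmic cutoff.

\begin{lemma}\label{lem:glue}
Let $F\in\cC$, let $Q\in\cC$ be a quadratic form, and let $B$ be a bounded set.
There is $\widehat F\in\cC$ that equals $F$ near $B$ and equals $Q$ outside a bounded set.
If $F$ and $Q$ are radial, then so is $\widehat F$.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Put $\chi_\varepsilon(x):=\chi(\varepsilon\log\norm x)$ and $\widehat F:=Q+\chi_\varepsilon(F-Q)$.
For $\norm x\ge1$, we have $F-Q=O(\norm x^2)$, $\nabla(F-Q)=O(\norm x)$, $\nabla\chi_\varepsilon=O(\varepsilon/\norm x)$, and $\nabla^2\chi_\varepsilon=O(\varepsilon/\norm x^2)$.
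Hence $\nabla^2\widehat F=\chi_\varepsilon\nabla^2F+(1-\chi_\varepsilon)\nabla^2Q+O(\varepsilon)$ uniformly, and any small $\varepsilon$ will do.
\end{proof}

Suppose that $f\in\cC$ equals $\fstar+Q(x-c)$ near its minimizer $c$.
To \emph{implant $F$ in $f$ at scale $\delta$} means to form
\begin{equation}\label{eq:implant}
f_\delta(x):=f(x)+\delta^2(\widehat F-Q)\Bigl(\frac{x-c}\delta\Bigr).
\end{equation}
Fix $R$ such that $\widehat F-Q$ is supported in the interior of $B(0,R)$.
For small $\delta>0$, the function $f_\delta$ belongs to $\cC$, equals $f$ outside $B(c,R\delta)$, and equals $\fstar+\delta^2\widehat F((x-c)/\delta)$ on a neighborhood of $c$ independent of $\delta$.
Both methods and both restart rules commute with this rescaling, with no change of time or step size, and with rigid motions.
We always take $B$ to be a ball containing the origin, the minimizer of $F$, and the orbits of $F$ under discussion.

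We now treat the two restarted methods together.
For an integer $\tau$, let $Z_\tau$ stand for $x_\tau\gr$ or $X\gr(\tau)$.
Let $V_\tau$ be the compact set consisting of $Z_\tau$ and all points at which the gradient was used to produce it.
Given positive thresholds $\Theta_m(\tau)$ for $\tau\ge m\ge2$, let $E_m(f,r)$ be the set of initial points such that, for some integer $\tau\ge m$,
\[
\operatorname{dist}(x^\star,V_\tau)>r
\qquad\text{and}\qquad f(Z_\tau)-\fstar>\Theta_m(\tau)+Lr^2/2 .
\]
These sets are Borel, since restart times are Borel functions of the initial point.
As $r\downarrow0$, they increase to $E_m(f):=E_m(f,0)$.
Let $\nu$ be the standard Gaussian measure on $\R^n$.
The following argument is in the spirit of the classical condensation of singularities.

\begin{lemma}\label{lem:amplify}
Suppose that there is $\pi_0>0$ with the following property.
For all $f\in\cA$, $r>0$, $m\ge2$, and Borel sets $\Omega\subset\R^n$, some $g\in\cA$ equals $f$ outside $B(x^\star,r)$ and satisfies
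\begin{equation}\label{eq:stage}
\nu(\Omega\cap E_m(g))\ge\pi_0\,\nu(\Omega).
\end{equation}
Then there is $f_\infty\in\SmL(\R^n)$, of class $C^\infty$ away from its minimizer, such that almost every point belongs to $E_m(f_\infty)$ for all large $m$.
\end{lemma}

\begin{proof}
Let $g\in\SmL(\R^n)$ equal $f$ outside $B(x^\star,r)$.
Then the minimizer of $g$ lies in this ball, and evaluating on its boundary gives $\min g\le\fstar+Lr^2/2$.
The two runs agree as long as they avoid the ball, so
\begin{equation}\label{eq:persist}
E_m(f,r)\subset E_m(g).
\end{equation}

We construct $f_i\in\cA$ and balls $B_i$ of radius $r_i$ centered at their minimizers, starting from any $f_0\in\cA$ and $r_0=1$.
Given $f_i$, $r_i$, $m$, and $\Omega$, let $f_{i+1}$ be the function provided by the hypothesis for the radius $r_i/2$.
Choose $0<r_{i+1}\le r_i/2$ such that
\[
\nu\bigl(\Omega\cap E_m(f_{i+1},r_{i+1})\bigr)\ge\pi_0\nu(\Omega)/2,
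\]
and remove $E_m(f_{i+1},r_{i+1})$ from $\Omega$.
Note that $B_{i+1}\subset B_i$.
For $m=2,3,\dots$ in turn, reset $\Omega:=\R^n$ and repeat this step until $\nu(\Omega)\le2^{-m}$, which takes finitely many steps.

The balls $B_i$ shrink to a point, all later functions equal $f_i$ outside $B_i$, and all gradients are $L$-Lipschitz.
Hence $f_i$ converges in $C^1$ to some $f_\infty\in\SmL(\R^n)$, which is minimized at that point and is $C^\infty$ elsewhere.
By~\eqref{eq:persist}, $\nu(E_m(f_\infty))\ge1-2^{-m}$.
The Borel--Cantelli lemma completes the proof.
\end{proof}

When checking~\eqref{eq:stage}, we will show that each point of some set has a property for all sufficiently small $\delta$, with a threshold depending on the point.
By Fatou's lemma, a single small $\delta$ then works outside a subset of arbitrarily small measure.

\section{Proof of Theorem~\ref{thm:discrete}}\label{sec:discrete}

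\subsection{Construction of the discrete building blocks}

We need an orbit that never restarts, and a quadratic that focuses all orbits at one point.
For $\varepsilon>0$, an \emph{$\varepsilon$-ramp} is a function $\psi\in C^\infty(\R)$ such that $\psi=0$ on $(-\infty,1]$, $0\le\psi'\le1$, and $\psi(y)\ge y-1-\varepsilon$ for all $y$.

\begin{lemma}\label{lem:dtrap}
Let $s>0$ and $0<s\mu'<1/16$.
There are $F\in\mathcal S_{\mu',16\mu'}(\R^n)\cap C^\infty(\R^n)$, isotropic with curvature $\mu'$ near its minimizer, and a point $p$ such that NAG started at $p$ satisfies $D_k<0$ for all $k\ge0$ and $F(x_k)-\min F\sim Ck^{-3}(1-s\mu')^k$ with $C>0$.
\end{lemma}

\begin{proof}
We may assume that $s=1$, and write $q:=\mu'$ and $a:=1-q$.
We may also assume that $n=2$, since further coordinates can be given curvature $q$ and started at zero.
Let $\psi$ be an $\varepsilon$-ramp with $\varepsilon=(1-16q)/15$, and set
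\[
\gamma(y):=qy+15q\psi(y),\qquad F(x,y):=\frac q2x^2+\int_0^y\gamma .
\]
Then $q\le\gamma'\le16q$, and the map $\mathcal T(y):=y-\gamma(y)$ is strictly increasing with $\mathcal T(0)=0$.
The choice of $\varepsilon$ gives $\gamma(y)\ge16q(y-a)$, that is,
\begin{equation}\label{eq:stiff}
\mathcal T(y)-a\le(1-16q)(y-a)\qquad\text{for all }y\in\R.
\end{equation}

Let $v_k$ and $\hat v_k$ be the second coordinates of $x_k$ and $y_k$ when $v_0=b>0$.
Take $K$ from Lemma~\ref{lem:dspiral}(iv), and put $W_k:=v_{k+1}\eta_k-v_k\eta_{k+1}$.
By Lemma~\ref{lem:dspiral}(i),
\begin{equation}\label{eq:wronskian}
W_k=a\beta_kW_{k-1}-15q\psi(\hat v_k)\eta_k\le a\beta_kW_{k-1}\qquad(2\le k\le K).
\end{equation}
For small $b$, we have $v_k=bu_k(q)$ for $k\le K$, so $W_{K-1}>0$ by Lemma~\ref{lem:dspiral}(ii).

Now let $b$ be any value with $W_{K-1}\ge0$.
By~\eqref{eq:wronskian}, $W_k\ge0$ for $1\le k<K$, so $v_k/\eta_k$ is nondecreasing for $1\le k\le K$.
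As $v_1\ge(1-16q)b>0$, all of $v_1,\dots,v_K$ are positive.
Hence $\hat v_k=\mathcal T^{-1}(v_{k+1})>0$ for $k<K$.
Induction on the identity $v_{k+1}-v_k=\beta_k(v_k-v_{k-1})-\gamma(\hat v_k)$ then gives
\begin{equation}\label{eq:signs}
\gamma(\hat v_k)>0\qquad\text{and}\qquad v_{k+1}<v_k\qquad(0\le k<K).
\end{equation}

We claim that $v_K\le a$.
Otherwise $\tilde v_k:=v_k-a>0$ for all $k\le K$.
Write $\tilde u_k:=u_k(16q)$, and let $i+1\le K$ be the first index with $\tilde u_{i+1}\le0$.
By~\eqref{eq:stiff}, the numbers $\widetilde W_k:=\tilde v_{k+1}\tilde u_k-\tilde v_k\tilde u_{k+1}$ satisfy $\widetilde W_k\le(1-16q)\beta_k\widetilde W_{k-1}$ for $1\le k\le i$.
Since $\beta_1=0$, we get $\widetilde W_i\le0$, whereas the signs of its factors give $\widetilde W_i>0$.
This proves the claim.

It follows that $(1-16q)b\le v_1\le a\eta_1/\eta_K$.
Thus $W_{K-1}<0$ for large $b$, and by continuity we can fix $b$ with $W_{K-1}=0$.
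Then $(v_{K-1},v_K)=\alpha(\eta_{K-1},\eta_K)$ for some $\alpha>0$.
Inductively, for $k\ge K$,
\[
\hat v_k=\frac{\alpha\eta_{k+1}}a<\frac{\alpha\eta_K}a=\frac{v_K}a\le1
\qquad\text{and hence}\qquad v_{k+1}=\alpha\eta_{k+1}.
\]
Let $p:=(\alpha\Im z_1/a,\,b)$, so that the first coordinate of $x_k$ is $\alpha\Im z_k$ for $k\ge1$.
It is positive for $k\le K$, so the analogue of~\eqref{eq:signs} holds for it too.
Therefore $D_k<0$ for $k<K$.
For $k\ge K$, we have
\[
D_k=\frac{q\alpha^2}a\Re\bigl(\bar z_{k+1}(z_{k+1}-z_k)\bigr)<0
\qquad\text{and}\qquad F(x_k)=\frac{q\alpha^2}2|z_k|^2 .
\]
The asymptotic formula follows from Lemma~\ref{lem:dspiral}(iii).
\end{proof}

\begin{lemma}\label{lem:tuned}
Let $L>16\mu$ and $0<s\le1/L$.
There are $\lambda\in(\mu,L)$ and $N\ge1$ such that NAG for $\lambda\norm x^2/2$, started at any $x_0\ne0$, satisfies $y_N=0$ and $D_k<0$ for $k<N$.
Moreover, $x_0,\dots,x_N$ and $y_0,\dots,y_{N-1}$ are fixed positive multiples of $x_0$.
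\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{lem:dspiral}(iv) for $q=s\mu$.
The continuous function $\lambda\mapsto\min_{k\le K}u_k(s\lambda)$ is positive at $\mu$ and nonpositive at $16\mu$, so it vanishes at some $\lambda\in(\mu,16\mu]$.
Let $N+1$ be the first index with $u_{N+1}(s\lambda)=0$.
The assertions follow from $y_k=u_{k+1}(s\lambda)x_0/(1-s\lambda)$ and the argument for~\eqref{eq:signs}.
\end{proof}

Let $F$ and $p$ be as in Lemma~\ref{lem:dtrap}.
Since $s\nabla F$ is a contraction, the map $x\mapsto x-s\nabla F(x)$ is a bijection.
From now on we translate $F$ and $p$ so that this map sends $0$ to $p$:
\begin{equation}\label{eq:p}
p=-s\nabla F(0)\ne0 .
\end{equation}
Here $p\ne0$ because $p$ is not the minimizer of $F$.

\subsection{Verification of the discrete counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}(ii) and (iii)]
Part (iii) follows from Lemma~\ref{lem:lyap}.

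For (ii), take $F$ with $\mu'=\mu$, and a ball $B$ centered at $0$ that contains the orbit of $p$.
Add to $F$ a small multiple of a smooth convex radial function that vanishes near $B$ and whose Hessian is bounded, and uniformly positive definite outside a larger ball.
The eigenvalues then lie in $[\mu,L]$ everywhere, and in a compact subinterval of $(\mu,L)$ outside a bounded set.
The proof of Lemma~\ref{lem:glue} needs the latter bound only where $\chi_\varepsilon\ne1$.
It thus gives $f\in\SmL\cap C^\infty$ that equals $F$ near $B$ and $\lambda\norm x^2/2$ outside a bounded set, with $\lambda$ from Lemma~\ref{lem:tuned}.

Let $\ip{\nabla F(0)}{x_0}>M$, where $M$ is large.
Then $y_0,\dots,y_{N-1}$ lie in the outer region, so there is no restart at these steps and $y_N=0$.
By~\eqref{eq:p}, $x_{N+1}=p$ and $D_N=\ip{\nabla F(0)}{p-x_N}<0$.
The point $y_{N+1}=p+\beta_{N+1}(p-x_N)$ is again far from the origin, so
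\[
D_{N+1}=\lambda\ip{y_{N+1}}{(1-s\lambda)y_{N+1}-p}>0 .
\]
The method restarts from $p$, and Lemma~\ref{lem:dtrap} describes the rest of the run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}(i)]
Set $\Theta_m(k):=\bigl((1-1/m)(1-s\mu)\bigr)^k$.
By part (iii) and Lemma~\ref{lem:amplify}, it suffices to verify~\eqref{eq:stage} with $\pi_0=1/7$.
Fix $f\in\cA$ with minimizer $c$, and fix $r$, $m$, and $\Omega$ with $\nu(\Omega)>0$; we may assume that $c\notin\Omega$.
All implants below are made inside $B(c,r)$.
We say that a run \emph{hits} $c$ if it evaluates the gradient at $c$.

\emph{Step 1: runs that are already slow.}
Choose $\mu'\in(\mu,L/16)$ with $1-s\mu'>(1-1/m)(1-s\mu)$.
After implanting $\mu'\norm x^2/2$, we may assume that $f$ is isotropic with curvature $\mu'$ on some $B(c,r_0)$.
Let $\mathcal N$ be the set of initial points whose run restarts finitely often and never hits $c$.
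Such a run eventually follows a nonzero solution of the linear recurrence with $q=s\mu'$.
By the observation after Lemma~\ref{lem:dspiral}, $\mathcal N\subset E_m(f)$.
If $\nu(\Omega\cap\mathcal N)\ge\nu(\Omega)/2$, we take $g=f$.
Assume from now on that this is not the case.

\emph{Step 2: making the other runs hit $c$.}
Implant $\lambda\norm x^2/2$ at scale $\delta$, with $\lambda$ from Lemma~\ref{lem:tuned}.
The resulting $f_\delta$ is radial about $c$ on $B(c,r_0)$.
We claim that for $x_0\notin\mathcal N$ and all small $\delta$, the run for $f_\delta$ hits $c$.
This is clear if the run for $f$ hits $c$, because only finitely many evaluations precede the first hit.

Otherwise the run for $f$ restarts infinitely often, so it has a restart point $\hat x\neq c$ with $C_0\norm{\hat x-c}<r_0$.
For small $\delta$, the run for $f_\delta$ also restarts at $\hat x$.
By~\eqref{eq:confine} and radial symmetry, it then stays on the line through $c$ and $\hat x$.
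Suppose that it never hits $c$.
If it had a last epoch, then $x_k-c$ would eventually be a nowhere vanishing scalar solution of the linear recurrence with $q=s\lambda$.
This solution changes sign, and at a sign change
\[
D_k=\frac\lambda{1-s\lambda}\ip{x_{k+1}-c}{x_{k+1}-x_k}>0,
\]
which is impossible in a last epoch.
So there are restart points arbitrarily close to $c$.
From such a point the run hits $c$ by Lemma~\ref{lem:tuned}, a contradiction.

Fix $\delta$ so that, for $f_1:=f_\delta$, the set $\mathcal H$ of points in $\Omega$ whose run hits $c$ has $\nu(\mathcal H)\ge\nu(\Omega)/3$.

\emph{Step 3: capture.}
For $x_0\in\mathcal H$, let $y_k=c$ be the first hit, where $k$ is the index within its epoch, and put $e:=c-x_k$.
The gradient step of $f_1$ is injective and fixes $c$, so $x_k=c$ would require an earlier hit.
Hence $e\ne0$, and in particular $k\ge1$.

Take $F$ and $p$ for the curvature $\mu'$, normalized by~\eqref{eq:p}; note that $F\in\cC$.
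Replacing $(F,p)$ by $(F(-\,\cdot),-p)$ if necessary, we have $\ip{\nabla F(0)}e\le0$ on at least half of $\mathcal H$, measured by $\nu$.
Let $g_\delta\in\cA$ be obtained by implanting $F$ in $f_1$ at scale $\delta$.
For $x_0$ in this half and small $\delta$, the run is unchanged until $y_k=c$.
Then
\[
x_{k+1}=c+\delta p\qquad\text{and}\qquad D_k=\delta\ip{\nabla F(0)}{\delta p+e}<0 .
\]
As $\delta\downarrow0$, we have $y_{k+1}\to y:=c+\beta_{k+1}e\ne c$, and so
\[
D_{k+1}\to\ip{\nabla f_1(y)}{y-c}-s\norm{\nabla f_1(y)}^2>0 .
\]
The inequality is cocoercivity, as $\nabla f_1$ has a Lipschitz constant smaller than $1/s$.
Thus, for small $\delta$, the run restarts at $c+\delta p$ and then follows the rescaled orbit of Lemma~\ref{lem:dtrap}.
Its gap has linear factor $1-s\mu'$, and it never meets the minimizer of $g_\delta$.
Hence $x_0\in E_m(g_\delta)$.
These initial points have measure at least $\nu(\Omega)/6$, so~\eqref{eq:stage} holds for $g=g_\delta$ with $\delta$ small.
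\end{proof}

\section{Proof of Theorems~\ref{thm:continuous} and~\ref{thm:positive}}\label{sec:continuous}

Multiplying $f$ by a positive constant only rescales time in~\eqref{eq:ode}.
In proving Theorem~\ref{thm:continuous}, we may therefore assume that $\mu<1$ and $L>16$.

\subsection{Construction of the continuous building blocks}

\begin{lemma}\label{lem:ctrap}
There are $F_{\rm c}\in\mathcal S_{1,16}(\R^2)\cap C^\infty(\R^2)$, isotropic with curvature $1$ near its minimizer, and a point $p$ such that the solution of~\eqref{eq:ode} from $p$ satisfies $G(t)<0$ for all $t>0$ and $F_{\rm c}(X(t))-\min F_{\rm c}\sim Ct^{-3}$ with $C>0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a $\frac1{15}$-ramp, $\gamma(y):=y+15\psi(y)$, and $F_{\rm c}(x,y):=x^2/2+\int_0^y\gamma$.
Then $\gamma(y)\ge16(y-1)$ for all $y$.
Let $v$ be the second coordinate of the solution, with $v(0)=b>0$, and put $W:=t^3(v'\eta-v\eta')$.
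With $T=6/5$, we have $W'=-15t^3\psi(v)\eta\le0$ on $(0,T]$.
For $b\le1$, $v=bu$ on $[0,T]$, and $W(T)>0$ by Lemma~\ref{lem:cspiral}.

Let $b$ be any value with $W(T)\ge0$.
Then $v/\eta$ is nondecreasing on $(0,T]$, so $v>0$ there, and $v'<0$ there by~\eqref{eq:integral}.
We claim that $v(T)<1$.
Otherwise $\tilde v:=v-1>0$ on $[0,T)$.
With $\tilde u(t):=u(4t)$, the function $t^3(\tilde v'\tilde u-\tilde v\tilde u')$ vanishes at $0$ and has derivative $t^3\tilde u\,(16\tilde v-\gamma(v))\le0$ on $(0,j_1/4)$.
But it is positive at $j_1/4<T$, which proves the claim.

By~\eqref{eq:integral} and $\gamma(v)\le16b$, we now get $7b/8\le v(1/4)\le\eta(1/4)/\eta(T)$.
So $W(T)<0$ for large $b$, and we can fix $b$ with $W(T)=0$.
Put $\alpha:=v(T)/\eta(T)$.
Since $\alpha\eta\le v(T)<1$ on $[T,\infty)$, we have $v=\alpha\eta$ there.
Take $p:=(\alpha\pi/4,b)$, so that the first coordinate of $X$ is $\alpha\Im z$.
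On $(0,T]$, both coordinates are positive with negative derivative, so $G<0$.
On $[T,\infty)$, we have $G=\alpha^2\Re(z'\bar z)<0$ and $F_{\rm c}(X)=\alpha^2|z|^2/2$.
\end{proof}

The second block makes the restart forget one coordinate exactly.
Define
\[
Q(x,y):=\tfrac12(\omega^2x^2+y^2),\qquad \omega:=j_2/j_1\in(1,2).
\]

\begin{lemma}\label{lem:cone}
There is $\varepsilon_0>0$ with the following property.
From any $(\xi,\zeta)$ in the cone $\mathcal K:=\{0<\xi<\varepsilon_0\zeta\}$, the flow for $Q$ first restarts at time $j_1$, at the point $(u(j_2)\xi,0)$.
The next epoch runs along the negative $x$-axis and reaches the origin with speed a fixed positive multiple of $\xi$.
\end{lemma}

\begin{proof}
The solution is $(\xi u(\omega t),\zeta u(t))$, so $G(t)=\omega^3\xi^2(uu')(\omega t)+\zeta^2(uu')(t)$.
The function $(uu')(t)$ is negative on $(0,j_1)$ and has simple zeros at both ends.
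The function $(uu')(\omega t)$ also vanishes at both ends, because $\omega j_1=j_2$.
Hence $(uu')(\omega t)/(uu')(t)$ is bounded on $(0,j_1)$.
For small $\varepsilon_0$, it follows that $G<0$ on $(0,j_1)$ and $G(j_1)=0$.
Finally, $u(j_2)<0$, and the next epoch is $(u(j_2)\xi\,u(\omega t),0)$.
\end{proof}

The third block says that a trajectory crossing a small implant performs an almost exact line search.

\begin{lemma}\label{lem:passage}
Let $F\in\cC$, $t_0>0$, and $\ip{\nabla F(\xi_0)}{v_0}<0$.
There is a smooth map $P_F(\delta,t,\xi,v)$, defined near $(0,t_0,\xi_0,v_0)$, with the following properties.
\begin{enumerate}
\item[(i)] The point $P_F(0,t,\xi,v)$ minimizes $F$ on the line $\xi+\R v$.
\item[(ii)] For $\delta>0$, a trajectory for $\delta^2F(\cdot/\delta)$ that has position $\delta\xi$ and velocity $v$ at local time $t$ restarts next at $\delta P_F(\delta,t,\xi,v)$.
\end{enumerate}
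If $F$ depends smoothly on parameters, then so does $P_F$.
\end{lemma}

\begin{proof}
The curve $\Xi(\tau):=X(t+\delta\tau)/\delta$ solves
\begin{equation}\label{eq:fast}
\Xi''+\frac{3\delta}{t+\delta\tau}\,\Xi'+\delta^2\nabla F(\Xi)=0,\qquad \Xi(0)=\xi,\qquad \Xi'(0)=v .
\end{equation}
This problem is smooth through $\delta=0$, where $\Xi=\xi+\tau v$.
At $\delta=0$, the function $\ip{\nabla F(\Xi)}{\Xi'}$ is negative at $\tau=0$ and has derivative at least $\mu\norm v^2$.
Its first zero is therefore simple, and it persists smoothly as the first zero for nearby data.
Let $P_F$ be the value of $\Xi$ there.
\end{proof}

The last block steers a fan of trajectories so that all of them restart exactly on a prescribed line.

\begin{lemma}\label{lem:steer}
Let $f\in\cC$ equal $\fstar+\norm\cdot^2/2$ on $B(0,2)\subset\R^2$.
Let $\Gamma(\sigma)$ be a smooth curve such that $\Gamma(0)=(-1,0)$ and $\Gamma(\sigma)$ lies on the line $y=\sigma x$.
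Then there is $g\in\cC$, equal to $f$ outside $B(0,3/4)$, with the following property.
For all small $|\sigma|$, the trajectories for $g$ from $\Gamma(\sigma)$ have their second restart at one common point.
From there they run to the minimizer, near which $g$ is a rigid copy of $Q$ plus a constant, along the negative $x$-axis of that copy.
\end{lemma}

\begin{proof}
Fix $\bar p\in\mathcal K$.
Let $M$ be a rigid motion such that $M(0)=\bar p$ and $F:=Q\circ M$ has vertical gradient at $0$.
Let $\ell$ be the first coordinate of $M(\cdot)-\bar p$.
Let $\widehat F$ be obtained by gluing $F$ to $\norm\cdot^2/2$, with $B\supset\{F\le F(0)+1\}$, and let $R$ be as in~\eqref{eq:implant}.
We seek $g=f_\delta+\delta W$, where $W$ is supported in $B(0,3/4)\cap(I\times\R)$ and $I:=[-1/2,-1/4]$.
It suffices that the first restart points have the form $\delta P$ with $P$ near $0$ and $\ell(P)=0$, since Lemma~\ref{lem:cone} then gives the remaining assertions.

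\emph{Step 1: one trajectory in a trial potential.}
Fix a smooth $\chi\ge0$, not identically zero, supported in the interior of $I$.
For $k\ge1$, let $\mathcal B_k$ be the Banach space of $C^k$ functions on $\R$ supported in $I$.
For $b\in\R$ and $A\in\mathcal B_1$, consider the solution from $\Gamma(\sigma)$ in the potential
\[
h(x,y):=\tfrac12(x^2+y^2)+\delta\bigl(A(x)+b\chi(x)y\bigr).
\]
It equals $u(t)\Gamma(\sigma)$ until $x=-1/2$.
Afterwards we use $x$ as the independent variable.
The time $t$, the horizontal velocity $v$, and the height $Y$ satisfy
\begin{equation}\label{eq:xode}
t'=\frac1v,\qquad v'=-\frac3t-\frac{h_x}v,\qquad Y''=\frac{Y'h_x-h_y}{v^2}.
\end{equation}
At $\delta=0$, we have $Y=\sigma x$ and $v>0$ on $[-1/2,x_+]$ for some fixed $x_+>0$.
So~\eqref{eq:xode} is solvable on this interval for $(\delta,\sigma,b,A)$ in a neighborhood of zero in $\R^3\times\mathcal B_1$.
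The right-hand sides are smooth in the unknowns and affine in $A'(x)$.
By the implicit function theorem in Banach spaces, for each $k\ge1$,
\begin{equation}\label{eq:gain}
(\delta,\sigma,b,A)\mapsto Y\quad\text{is smooth from $\R^3\times\mathcal B_k$ to $C^{k+1}$}
\end{equation}
on that neighborhood.
Near $x=0$, where $h=\norm\cdot^2/2$, the state $(t,v,Y,Y')$ is jointly smooth in $x$ and the parameters.
Since $Y(0)=0$ whenever $\delta=0$, the quotient $Y(-R\delta)/\delta$ extends smoothly to $\delta=0$.
Evaluating $t$, $v$, $Y$, and $Y'$ at $x=-R\delta$, we obtain a smooth function
\[
\Phi(\delta,\sigma,b,A):=\ell\Bigl(P_{\widehat F}\bigl(\delta,\;t,\;(-R,Y/\delta),\;v\,(1,Y')\bigr)\Bigr).
\]

We compute $\Phi$ at $\delta=\sigma=0$.
For $\sigma=0$ we have $y=O(\delta)$ along the trajectory, and hence
\[
\frac{\mathrm d}{\mathrm dt}\bigl(t^3(x\dot y-y\dot x)\bigr)=-\delta b\,t^3x\chi(x)+O(\delta^2).
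\]
Integrating up to $x=0$ gives $Y(0)=\delta c_1b+O(\delta^2)$, where $c_1\ne0$ does not depend on $b$ or $A$.
So $\Phi(0,0,b,A)$ is the value of $\ell$ at the minimizer of $F$ on the line $y=c_1b$.
As $b$ varies, this point moves affinely along the line through $0$ and the minimizer of $F$.
The function $\ell$ is not constant on that line, because $\bar p$ has nonzero first coordinate.
Thus
\begin{equation}\label{eq:Phi0}
\Phi(0,0,b,A)=c_2b\qquad\text{with }c_2\ne0 .
\end{equation}

\emph{Step 2: making the trial potentials compatible.}
By~\eqref{eq:Phi0}, there is a smooth function $b_0(\delta)$ with $b_0(0)=0$ and $\Phi(\delta,0,b_0(\delta),0)=0$.
Consider the following initial value problem in $\R\times\mathcal B_1$:
\begin{equation}\label{eq:banach}
\frac{\mathrm db}{\mathrm d\sigma}=-\frac{\Phi_\sigma}{\Phi_b-\Phi_A[\chi Y]},\qquad
\frac{\mathrm dA}{\mathrm d\sigma}=-\frac{\mathrm db}{\mathrm d\sigma}\,\chi Y,\qquad
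(b,A)\big|_{\sigma=0}=(b_0(\delta),0).
\end{equation}
The denominator equals $c_2$ at the origin, so the vector field is smooth nearby.
Hence there is $\sigma_1\in(0,1)$ such that, for all small $|\delta|$, the solution exists for $|\sigma|\le\sigma_1$ and is smooth in $(\delta,\sigma)$.
The chain rule shows that $\Phi=0$ along it.

If $(\delta,\sigma)\mapsto A$ is smooth into $\mathcal B_k$, then $(\delta,\sigma)\mapsto Y$ is smooth into $C^{k+1}$ by~\eqref{eq:gain}.
Integrating the second equation of~\eqref{eq:banach} then shows that $(\delta,\sigma)\mapsto A$ is smooth into $\mathcal B_{k+1}$.
By induction, $A$ and $Y$ are $C^\infty$ in $(\delta,\sigma,x)$.
Moreover, $A$ vanishes outside the support of $\chi$.

\emph{Step 3: the envelope.}
At $\delta=0$ we have $Y=\sigma x$.
For small $\delta$, the equation $y=Y(\delta,\sigma,x)$ therefore defines a smooth function $\sigma(x,y)$ on the sector $\{x\in I,\ |y/x|\le3\sigma_1/4\}$.
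On this sector, put
\[
W(x,y):=A(\sigma,x)+b(\sigma)\chi(x)y,\qquad\sigma=\sigma(x,y).
\]
By~\eqref{eq:banach}, the $\sigma$-derivative of the right-hand side vanishes at $\sigma=\sigma(x,y)$.
Consequently, on the path with label $\sigma$, the gradient of $\norm\cdot^2/2+\delta W$ equals the gradient of that path's own trial potential.

Multiply $W$ by a fixed cutoff in $y/x$ that is supported in $|y/x|<3\sigma_1/4$ and equals $1$ for $|y/x|\le\sigma_1/2$.
Then $W$ extends by zero to a $C^\infty$ function with the required support and with $C^2$ norm bounded uniformly in $\delta$.
So $g:=f_\delta+\delta W\in\cC$ for small $\delta>0$.
For small $|\sigma|$, the solution for $g$ from $\Gamma(\sigma)$ follows its trial path up to $x=-R\delta$.
For $-1/2\le x\le-R\delta$, the ratio $Y/x$ is bounded and $Y'=\sigma+O(\delta)$, so $x+YY'\le x/2$.
Thus no restart occurs on this part of the path, since the contribution of $\delta W$ is $O(\delta)$ and is confined to $x\in I$.
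By Lemma~\ref{lem:passage}, the first restart is at $\delta P$, where $P$ is near $0$ and $\ell(P)=\Phi=0$.
\end{proof}

\subsection{Verification of the continuous counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}(ii)]
First let $n=2$.
We start from $Q$ and make three successive modifications.
The objective is nonincreasing along $X\gr$, so a modification supported strictly below the level of a restart point does not affect the earlier epochs.

\emph{First restart: from an open set to a segment.}
Start at $(\xi,\zeta)\in\mathcal K$ with $1\le\xi\le2$.
By Lemma~\ref{lem:cone}, everything after the first restart depends on $\xi$ only.
The second epoch approaches the origin along the negative $x$-axis, with arrival speed $V$ proportional to $\xi$.

\emph{Second restart: opening a fan.}
Let $F:=\norm{\cdot-(0,1)}^2/2$, and glue it to $Q$ so that $\widehat F=F$ on $B((0,1),3)$.
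Enlarging $R$ and adding a small bump to $\widehat F$ outside this disc if necessary, we may assume that
\[
S:=\int_{-R}^0\partial_y\widehat F(x,0)\dd x\ne0 .
\]
Form the implant~\eqref{eq:implant}.
By Lemma~\ref{lem:passage}, the second restart is at $\delta P(\xi)$, where $P(\xi)$ is smooth in $\xi$ and tends to $0$ uniformly as $\delta\downarrow0$.
Integrating the second component of~\eqref{eq:fast} shows that the velocity just before this restart has slope
\[
-\delta^2S/V^2+O(\delta^3).
\]
Fix $\delta$ so small that the slopes for $\xi=1$ and $\xi=2$ differ.
The velocity is orthogonal to $\nabla F(P(\xi))=P(\xi)-(0,1)$.
Hence the polar angle of $P(\xi)$ about $(0,1)$ is not constant, and it has nonzero derivative at some $\xi_*\in(1,2)$.
After a rigid motion and a rescaling, the restart points for $\xi$ near $\xi_*$ form a curve $\Gamma$ as in Lemma~\ref{lem:steer}.

\emph{Third and fourth restarts: from the fan to a point.}
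Apply Lemma~\ref{lem:steer}.
For $\xi$ in an open interval $I_*$ containing $\xi_*$, the fourth restart is at a common point.
In suitable coordinates, the objective equals $Q$ plus a constant near its minimizer $0$, and the fifth epoch arrives there along the negative $x$-axis.

\emph{Fifth restart: entering the spiral.}
Move the function $F_{\rm c}$ of Lemma~\ref{lem:ctrap} rigidly so that $p=0$ and $\nabla F_{\rm c}(0)\neq0$ is vertical.
Let $M_{d,\alpha}$ be the rotation by the angle $\alpha$ followed by the translation by $(0,d)$.
Implant $F_{\rm c}\circ M_{d,\alpha}$ at a new scale $\delta$, using one cutoff for all small $(d,\alpha)$.
Let $\Psi(\delta,d,\alpha)$ be the fifth restart point, expressed in the coordinates of $F_{\rm c}$.
By Lemma~\ref{lem:passage}, $\Psi$ is smooth, and $\Psi(0,d,\alpha)$ minimizes $F_{\rm c}$ on the line $(0,d)+\R(\cos\alpha,\sin\alpha)$.
At the origin, therefore, $\Psi=0$, the second component of $\Psi_d$ is $1$, and
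\[
\Psi_\alpha=\Bigl(-\frac{\partial_yF_{\rm c}(0)}{\partial_x^2F_{\rm c}(0)},\,0\Bigr)\ne0 .
\]
By the implicit function theorem, for small $\delta>0$ there are $d$ and $\alpha$ with $\Psi(\delta,d,\alpha)=0=p$.
With this choice, Lemma~\ref{lem:ctrap} shows that no further restart occurs and that the gap is asymptotic to $Ct^{-3}$.
This proves (ii) for $n=2$, with the open set $U:=\{(\xi,\zeta)\in\mathcal K:\xi\in I_*\}$.

For $n>2$, add $\norm{x'}^2/2$ with $x'\in\R^{n-2}$, and use the open set $U\times\R^{n-2}$.
In the first epoch, $G$ acquires the term $\norm{x_0'}^2uu'$, which is nonpositive on $(0,j_1)$ and zero at $j_1$.
The first restart is thus still at time $j_1$, and $x'=0$ from then on.
Note that the objective constructed here belongs to $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}(i)]
Set $\Theta_m(\tau):=m/(\tau^3\log\tau)$.
By Lemma~\ref{lem:amplify}, it suffices to verify~\eqref{eq:stage}.
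Let $F\in\cA$ and $U$ be the objective and the open set from part (ii).
Translate them so that $0\in U$, and shrink $U$ so that $F<F(0)+1$ on $U$.
Let $\Sigma$ be the set of unit vectors $e$ for which the minimizer of $F$ on $\R e$ lies in $U$.
This set is open and contains every unit vector orthogonal to $\nabla F(0)$.
Since $n\ge2$, its normalized surface measure $|\Sigma|$ is positive.
We take $\pi_0:=|\Sigma|/3$.

Fix $f\in\cA$ with minimizer $c$, and fix $r$, $m$, and $\Omega$ with $\nu(\Omega)>0$ and $c\notin\Omega$.
Let $\mathcal H$ be the set of points in $\Omega$ whose trajectory reaches $c$ in finite time.
An epoch that starts near $c$ runs straight to $c$.
By Lemma~\ref{lem:epoch}, a trajectory from $\Omega\setminus\mathcal H$ therefore restarts only finitely often, and it is eventually a nonzero solution of the linear equation.
By Lemma~\ref{lem:cspiral}, $\limsup_t t^3(f(X\gr(t))-\fstar)>0$.
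Since the gap is monotone, the same holds along integer times.
Thus $\Omega\setminus\mathcal H\subset E_m(f)$, and we can take $g=f$ unless $\nu(\mathcal H)\ge\nu(\Omega)/2$.

In the remaining case, consider $x_0\in\mathcal H$.
By uniqueness for the differential equation, its trajectory first reaches $c$ with nonzero velocity, say in the unit direction $e(x_0)$.
Since $f$ is isotropic near $c$, the last part of its path is a straight segment.
Averaging over the orthogonal group, we can rotate $F$, together with $U$ and $\Sigma$, so that
\[
\nu\{x_0\in\mathcal H:e(x_0)\in\Sigma\}\ge|\Sigma|\,\nu(\mathcal H)\ge|\Sigma|\,\nu(\Omega)/2 .
\]
Let $f_\delta\in\cA$ be obtained by implanting $F$, with $B\supset\{F\le F(0)+1\}$.
For $x_0$ in the displayed set and small $\delta$, the trajectory is unchanged until it enters $B(c,R\delta)$ on that last segment.
By Lemma~\ref{lem:passage}, it then restarts at $c+\delta P$, where $P$ tends to the minimizer of $\widehat F$ on $\R e(x_0)$ as $\delta\downarrow0$.
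By convexity, this is also the minimizer of $F$ on that line, so it lies in $U$.
Hence $P\in U$ for small $\delta$, the gap is asymptotic to a positive multiple of $t^{-3}$, and $x_0\in E_m(f_\delta)$.
So~\eqref{eq:stage} holds for $g=f_\delta$ with $\delta$ small.
\end{proof}

\subsection{Sufficient conditions for linear convergence}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume that $x^\star=0$ and $\fstar=0$, and write $H:=\nabla^2f(0)$ when it exists.
By Lemma~\ref{lem:epoch}, a trajectory whose epochs have bounded length converges linearly.

We first claim that if $H$ has simple eigenvalues and $x_0\ne0$, then $f$ cannot be nonincreasing along the whole solution $X$ of~\eqref{eq:ode}.
Suppose that it is.
The numbers $\varepsilon_i:=\norm{X(i)}+\lVert\dot X(i)\rVert$ are positive and tend to zero.
By Gronwall's inequality and the Arzel\`a--Ascoli theorem, a subsequence of $X(i+\cdot)/\varepsilon_i$ converges in $C^1_{\rm loc}$ to a nonzero solution of $\ddot Z+HZ=0$.
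Along it, $\ip{HZ}Z$ is nonincreasing on $[0,\infty)$.
If $\omega_l^2$ are the eigenvalues of $H$, then
\[
\ip{HZ(t)}{Z(t)}=\sum_lc_l\cos^2(\omega_lt+\phi_l),
\]
where the $c_l\ge0$ are not all zero.
The frequencies are distinct, so this is a nonconstant almost periodic function.
It cannot be monotone, which proves the claim.

For (i), we show that epochs starting near $0$ have uniformly bounded length.
Otherwise there are points $x_i\to0$ whose restart times tend to infinity or are infinite.
After division by $\norm{x_i}$, a subsequence of the corresponding solutions converges to a nonzero solution of~\eqref{eq:ode} for $\ip{Hx}x/2$, along which this quadratic is nonincreasing.
That solution stays in the span of the projections of its initial point onto the eigenspaces of $H$.
On this span $H$ has simple eigenvalues, contradicting the claim.
Since sublevel sets are invariant under the restarted flow, (i) follows.

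For (ii), the claim shows that every epoch from a nonoptimal point is finite.
By Lemma~\ref{lem:epoch}, some restart point lies in the neighborhood given by (i).

For (iii), normalize $\mu=1$ and let $L\le2$.
Then $\norm{\nabla f(x)-x}\le(L-1)\norm x$.
By~\eqref{eq:integral} and Gronwall's inequality, $G(t)=\bigl(u(t)u'(t)+O(L-1)\bigr)\norm{x_0}^2$ on $[0,5]$, with an absolute implied constant.
As $uu'>0$ on $(j_1,j_2)$, every epoch is shorter than $9/2$ once $L-1$ is small enough.
\end{proof}

\section{Discussions and conclusions}\label{sec:discussion}

\subsection{Principles of the constructions}

The spirals of~\cite{bao-non} are exceptional, but a restart erases the velocity and so can merge different trajectories.
An exceptional orbit can therefore absorb an open set of initial points.
In discrete time, one restart suffices, because a tuned quadratic makes all runs evaluate the gradient at the same point.
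In continuous time, we remove one coordinate at a time, using Lemma~\ref{lem:cone} twice and Lemma~\ref{lem:steer} to connect the two uses.

The passage to full measure uses the fact that every run must visit all small scales around the minimizer.
Each implant delays a fixed proportion of the runs not yet delayed, and later implants are too small to undo that delay.
The same proof works with $\log t$ in Theorem~\ref{thm:continuous}(i) replaced by any prescribed positive function tending to infinity.

\subsection{Further questions}

We do not claim that the threshold $16$ is optimal.
For the flow, the infimum of the condition numbers at which linear convergence can fail lies in $[\kappa_1,16]$, and we have not determined it.
The almost-everywhere lower bounds hold along a sequence of times, which is what the failure of a linear rate requires; we obtain exact asymptotics only on open sets.
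Finally, the factor $1-s\mu$ is optimal by Theorem~\ref{thm:discrete}(iii), but we do not know whether the restarted flow can converge more slowly than $t^{-3}$.

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:dspiral}}

Write~\eqref{eq:zk} as $z_k=w^km_k$, where $m_k=\int_0^1\tau^{k-1}\varrho(\tau)\dd\tau$ and $\varrho$ is the square root appearing there.

(i) Let $\Pi(\zeta):=\zeta^2-2a\zeta+a=(\zeta-w)(\zeta-\bar w)$.
The substitution $\zeta=w\tau$ gives $\sqrt a\,z_k=\int_0^w\zeta^{k-1}\Pi^{1/2}\dd\zeta$.
We have
\[
\bigl(\zeta^{k-1}\Pi^{3/2}\bigr)'=\zeta^{k-2}\Pi^{1/2}\bigl((k+2)\zeta^2-a(2k+1)\zeta+a(k-1)\bigr).
\]
Integration gives the recurrence for $k\ge2$, and gives $z_2=az_1-a/3$ for $k=1$.
In particular, $\Im z_2=a\Im z_1$.
Deforming the path to the segments from $0$ to $a$ and from $a$ to $w$, we find
\[
\sqrt a\,\Im z_1=\int_0^{\sqrt{aq}}\sqrt{aq-y^2}\dd y>0 .
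\]
Hence $\Im z_k=(\Im z_1/a)\,u_k(q)$.

(ii) The quantity $\Im(z_{k+1}\bar z_k)$ equals $(a/3)\Im z_1>0$ for $k=1$, and it is multiplied by $a\beta_k>0$ at each later step.
For $0<\tau<1$, the argument of $1-\tau\ee^{2\ii\theta}$ lies in $(\theta-\pi/2,0)$.
So the arguments of $\varrho$, $m_k$, and $m_k-m_{k+1}$ all lie in $(\theta/2-\pi/4,0)$.
Therefore $r_k:=(m_k-m_{k+1})/m_{k+1}$ satisfies $|\arg(r_k/w)|<\pi/4+\theta/2<\pi/2$.
Since $\Re(1/w)=1$,
\[
\Re\frac{z_k}{z_{k+1}}=\Re\frac{1+r_k}w>1 .
\]
This is the second inequality in (ii), and it also shows that $|z_k|$ decreases.

(iii) By dominated convergence, $k^{3/2}m_k\to\Gamma(3/2)\sqrt{1-\ee^{2\ii\theta}}\ne0$.

(iv) The argument $\varphi_k:=k\theta+\arg m_k$ of $z_k$ satisfies
\begin{equation}\label{eq:phase}
(k+\tfrac12)\theta-\tfrac\pi4<\varphi_k<k\theta .
\end{equation}
Together with (i) and (ii), this gives $0<\varphi_1<\pi/2$ and $0<\varphi_{k+1}-\varphi_k<\pi$ for every $q\in(0,1)$.

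Now let $q<1/16$, so that $\theta<0.26$, and put $K:=\lfloor6/(5\theta)\rfloor\ge4$.
For $k\le K$ we have $0<\varphi_k<6/5$, so $\eta_k$ and $u_k(q)$ are positive.
The angle belonging to $16q$ is $\arcsin(4\sqrt q)\ge4\theta$.
By~\eqref{eq:phase}, the corresponding $K$th argument exceeds $24/5-2\theta-\pi/4>\pi$.
At the first index $k$ where that argument is at least $\pi$, it is less than $2\pi$, so $u_k(16q)\le0$.

Finally, let $k>K$.
If $\varphi_k\le3\pi/2$, then $\cos\varphi_k<\cos\varphi_K$ and $|z_k|<|z_K|$, so $\eta_k<\eta_K$.
Otherwise $k\theta>3\pi/2$, and so $K/k<4/(5\pi)$.
Put $M_k:=\int_0^1\tau^{k-1}|\varrho|\dd\tau$.
The values of $\varrho$ lie in a sector of opening $\pi/4$, so $\cos(\pi/8)M_k\le|m_k|\le M_k$.
With $x=1-\tau$, the function $|\varrho|^4=x^4+4qx^2(1-x)$ has derivative $4x(x^2-3qx+2q)>0$ in $x$.
Hence $kM_k=\int_0^\infty\ee^{-y}|\varrho(\ee^{-y/k})|\dd y$ decreases in $k$, and
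\[
\eta_k\le|z_k|\le\frac{K}{k\cos(\pi/8)}|z_K|<0.28\,|z_K|<\cos(6/5)\,|z_K|<\eta_K .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:cspiral}}

We have $z(t)=\int\ee^{t\zeta}(1+\zeta^2)^{1/2}\dd\zeta$ along the horizontal ray from $\ii-\infty$ to $\ii$.
Thus $tz''+3z'+tz$ is the integral of $\partial_\zeta\bigl(\ee^{t\zeta}(1+\zeta^2)^{3/2}\bigr)$, which is zero.
Deforming the ray to $(-\infty,0]\cup[0,\ii]$ and using Poisson's integral for $J_1$, we get
\[
\Im z(t)=\int_0^1\cos(ty)\sqrt{1-y^2}\dd y=\frac\pi4u(t).
\]

Write $z=\ee^{\ii t}m(t)$.
The weight $\varrho(\tau):=\sqrt{\tau(\tau-2\ii)}$ has argument in $(-\pi/4,0)$, and hence so do $m$ and $-m'$.
Therefore $\Re(z'/z)=\Re(m'/m)<0$.
By dominated convergence, $t^{3/2}m(t)$ has a nonzero limit and $z'/z\to\ii$.
So the Wronskian $t^3\Im(z'\bar z)$, which is constant, is positive.

It follows that $|z|$ decreases and that the argument $\varphi(t):=t+\arg m(t)\in(t-\pi/4,t)$ increases.
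Since $\Im z>0$ near $0$, we have $0<\varphi(t)<t$, and so $\eta>0$ on $(0,T]$.
Let $t>T$.
If $\varphi(t)\le3\pi/2$, then $\eta(t)<\eta(T)$ as before.
Otherwise $T/t<4/(5\pi)$.
Since $|\varrho|$ increases, $t\int_0^\infty\ee^{-t\tau}|\varrho|\dd\tau$ decreases in $t$, and therefore
\[
\eta(t)\le|z(t)|\le\frac{T}{t\cos(\pi/8)}|z(T)|<\cos(6/5)\,|z(T)|<\eta(T).
\]
This completes the proof. \qed

\end{document}
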